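\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Rational probabilistic zeta functions]{Reciprocal Dirichlet polynomials and the\\ rationality of probabilistic zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E18, 20D06, 20D08, 11M41}

\begin{abstract}
We give a short proof of a theorem of Dung and Lucchini: a finitely generated profinite group with a rational probabilistic zeta function has finitely many maximal subgroups, provided that almost all its nonabelian composition factors are sporadic or of Lie type in one characteristic. A symmetry argument replaces the elimination of the simple groups prime by prime, and the Skolem--Mahler--Lech theorem is not needed.
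\end{abstract}

\maketitle

\section{Introduction}

A finitely generated profinite group $G$ has finitely many open subgroups of each index, so we can form the formal Dirichlet series
\[
P_G(s)=\sum_{H}\frac{\mu_G(H)}{|G:H|^s}.
\]
Here $H$ runs over the open subgroups, and the M\"obius function $\mu_G$ is determined by requiring $\sum_{K\ge H}\mu_G(K)$ to be $1$ for $H=G$ and $0$ otherwise. This series, or its inverse, is known as the probabilistic zeta function of $G$. For finite $G$, its value at a positive integer $t$ is the proportion of $t$-tuples that generate $G$ (Hall \cite{Hall}). Mann \cite{Mann} began the study of the profinite case.

Only intersections of maximal subgroups contribute to $P_G(s)$. Hence $P_G(s)$ is a Dirichlet polynomial when the Frattini subgroup $\Frat(G)$ is open, that is, when $G$ has finitely many maximal open subgroups. Detomi and Lucchini conjectured that $\Frat(G)$ is open as soon as $P_G(s)$ is \emph{rational}, meaning a quotient of two Dirichlet polynomials. They proved this for prosolvable groups \cite{DeLu06}, and for groups in which almost all nonabelian composition factors are alternating \cite{DeLu07}. Dung and Lucchini \cite{DL} then established the following two theorems; further cases are treated in \cite{DL2,Dung}.

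\begin{main}\label{one}
Suppose that the finitely generated profinite group $G$ has an open normal subgroup whose nonabelian composition factors are all of Lie type in the same characteristic $p$. Then $P_G(s)$ is rational exactly when $G/\Frat(G)$ is finite.
\end{main}

\begin{main}\label{two}
The same conclusion holds if $G$ has an open normal subgroup whose nonabelian composition factors are all sporadic.
\end{main}

Our purpose is to give a simpler proof of these results. One more paragraph then allows the two families to occur together. This is suggested by the abstract of \cite{DL}, but the proofs there treat the families separately.

\begin{main}\label{three}
The same conclusion holds if $G$ has an open normal subgroup each of whose nonabelian composition factors is sporadic or of Lie type in a fixed characteristic $p$.
\end{main}

We begin as in \cite{DeLu07,DL}. We write $P_G(s)$ as a product of Dirichlet polynomials, one for each chief factor, delete the terms whose index is divisible by a suitable prime, and bound the orders of the composition factors. The earlier proofs go on to select a negative term from each polynomial in a way that preserves rationality, and then apply the Skolem--Mahler--Lech theorem. The selection must be consistent across all the simple groups involved. In \cite{DL} this calls for Guralnick's classification of the subgroups of prime power index, explicit polynomials for the small groups in characteristic $2$, and a prime-by-prime elimination of the sporadic groups based on two tables.

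We make no selection. A Vandermonde argument shows that, after normalization, any polynomial that occurs infinitely often in the product is \emph{reciprocal}: its coefficients are symmetric, up to sign, under a map $m\mapsto n_0/m$ (Proposition~\ref{product}). This condition can be tested on one almost simple group at a time, and in our cases it leaves only polynomials with two terms. For Lie type, the reason is that a simple group is not a product of two proper parabolic subgroups. For sporadic groups, it is one divisibility property of the odd indices. The same Vandermonde argument then disposes of the polynomials with two terms. We use no result of \cite{DL}, and the known lemmas on which that paper rests are reproved, with attribution, where we need them.

\section{Infinite products of Dirichlet series}

We work in the integral domain of formal Dirichlet series with real coefficients. The \emph{support} of $F(s)=\sum a_nn^{-s}$ is the set of $n$ with $a_n\neq0$. For a prime $p$, let $F^{(p)}(s)$ be the sum of the terms with $p\nmid n$. The map $F\mapsto F^{(p)}$ is a ring homomorphism and respects infinite formal products.

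\begin{remark}\label{rational}
If $F(s)$ is rational, then so is $F^{(p)}(s)$, and only finitely many primes divide members of the support of $F(s)$.
\end{remark}

Indeed, let $FB=A$ with $A$ and $B\ne0$ Dirichlet polynomials, and let $v$ be the least $p$-adic valuation on the support of $B$. Keeping the terms of valuation $v$ on both sides shows that $F^{(p)}$ is rational. If $p$ divides no member of the supports of $A$ and $B$, then $F^{(p)}B=A$, so $F^{(p)}=F$.

Call a family $(r_i)_{i\in I}$ of positive integers \emph{admissible} if it takes each value finitely often and only finitely many primes divide its members. Part (b) of the next lemma is an elementary special case of \cite[Proposition 3.2]{DeLu06}, and the use of the logarithmic derivative goes back to that paper.

\begin{lemma}\label{zeros}
Let $(r_i)_{i\in I}$ be admissible, and let $f_i\in\mathbb R[x]$ with $f_i(0)=1$. Call $i$ linear if $f_i=1-\gamma_i x$ with $\gamma_i>0$, and assume that the remaining $f_i$ belong to a finite set. Suppose that $F(x)=\prod_{i}f_i(x^{r_i})$ is a rational function.
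\begin{itemize}
\item[(a)] If $f_i=f$ for infinitely many $i$, then all zeros of $f$ have modulus $1$.
\item[(b)] If every $i$ is linear, then $I$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the product of the primes that divide some $r_i$. For $n\geq1$, consider the polynomial $F_n=\prod_{r_i\mid n}f_i(x^{r_i})$ and put $R=F/F_n$. If $r_i\nmid n$, then $r_i\nmid n(1+kM)$ for every $k\ge0$. Hence the coefficient of $x^{n(1+kM)}$ in $-xR'/R$ vanishes. Since $R=\prod_{z\neq0}(1-x/z)^{\ord_z(R)}$, this says that
\[
\sum_{z\ne0} \ord_z(R)\,z^{-n}\,(z^{-nM})^k=0\qquad\text{for all }k\geq0.
\]
By Vandermonde's determinant, the terms with a given value of $z^{nM}$ sum to zero. So, for every complex number $a\neq0$,
\begin{equation}\label{key}
\sum_{z^{nM}=a^{nM}}\ord_z(F_n)\,(a/z)^n=\sum_{z^{nM}=a^{nM}}\ord_z(F)\,(a/z)^n .
\end{equation}
The right side has absolute value at most $\nu(|a|)$, where $\nu(t)$ is the number of zeros and poles of $F$ of modulus $t$, counted with multiplicity.

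(b) Every zero $z$ of $F_n$ has $z^n>0$. So for $a>0$ the left side of \eqref{key} counts the zeros of $F_n$ of modulus $a$. Therefore $\deg F_n\le\sum_{t}\nu(t)$ for all $n$, and $I$ is finite.

(a) Suppose that $f$ has a zero of modulus $\rho\neq1$. The numbers $\rho^{1/r_i}$ with $f_i=f$ take infinitely many values, so some factor $f_i(x^{r_i})$ has a zero $a$ with $|a|\neq1$ and $\nu(|a|)=0$. Let $Z$ consist of $|a|$ and the zeros of modulus $|a|$ of the factors $f_j(x^{r_j})$ with $j$ not linear. For such a zero to exist, $|a|^{r_j}$ must lie in a fixed finite set. Hence $Z$ is finite. Choose $n$ divisible by $r_i$ and by the order of every root of unity in $\{z/a: z\in Z\}$.

Let $z$ be a zero of $F_n$ with $z^{nM}=a^{nM}$. If $z\in Z$, then $z^n=a^n$ by the choice of $n$. Otherwise $z$ comes from a linear index, so $z^n=|a|^n$. Then $|a|/a$ is a root of unity, and again $z^n=a^n$. As $F_n(a)=0$, the left side of \eqref{key} is a positive integer. This contradicts $\nu(|a|)=0$.
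\end{proof}

A \emph{binomial} is a series $1-\gamma m^{-s}$ with $\gamma>0$ and $m>1$. A Dirichlet polynomial $\sum d_mm^{-s}$ with $d_1=1$ is \emph{reciprocal} if there is an integer $n_0$ such that every $m$ in the support divides $n_0$ and satisfies $d_{n_0/m}=\pm d_m$. Then $n_0$ is the largest member of the support.

\begin{proposition}\label{product}
Let $(r_i)_{i\in I}$ be admissible, and let $D_i(s)$ be Dirichlet polynomials with constant term $1$ whose supports lie in a common finite set. Assume that the $D_i$ which are not binomials belong to a finite set, and that $F(s)=\prod_i D_i(r_is)$ is rational.
\begin{itemize}
\item[(a)] If $D_i=D$ for infinitely many $i$, then $D$ is reciprocal.
\item[(b)] If every $D_i$ is a binomial, then $I$ is finite.
\end{itemize}
\end{proposition}

\begin{proof}
Let $FB=A$ as above. Take an integer $K$ larger than the square of every member of the supports of $B$ and of the $D_i$. Put $w(n)=\sum_{\ell}v_\ell(n)K^\ell$, where $\ell$ runs over the primes and $v_\ell$ is the $\ell$-adic valuation. Then $w(mn)=w(m)+w(n)$, the fibres of $w$ are finite, and $w$ is injective on $\{1,\dots,K\}$ by uniqueness of expansions in base $K$. Thus $n^{-s}\mapsto x^{w(n)}$ defines a homomorphism to $\mathbb R[[x]]$ that respects infinite products and does not kill $B$. It sends $F$ to a rational function $\prod_i g_i(x^{r_i})$, where $g_i$ is the image of $D_i$.

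When $D_i=1-\gamma m^{-s}$, we regard $g_i(x^{r_i})$ as $1-\gamma x$ evaluated at $x^{w(m)r_i}$; the exponents remain admissible. Lemma~\ref{zeros} now gives (b). In (a), it shows that all zeros of the image $g$ of $D=\sum d_mm^{-s}$ have modulus $1$. Since $g$ is real, $x^{\deg g}g(1/x)=\pm g(x)$. Write $\deg g=w(n_0)$ with $n_0$ in the support of $D$. For each $m$ in the support there is then an $m'$ with $d_{m'}=\pm d_m$ and $w(mm')=w(n_0)$. As $mm'\le K$, we get $mm'=n_0$.
\end{proof}

\section{Preliminaries and notation}

Let $L$ be a finite group with a minimal normal subgroup $N\cong S^r$, where $S$ is simple, and put
\[
P_{L,N}(s)=\sum_{HN=L}\frac{\mu_L(H)}{|L:H|^s}.
\]
The members of the support of this series divide $|N|$, and the series is $1$ if $N\le\Frat(L)$. If $N$ is abelian and $N\not\le\Frat(L)$, it is the binomial $1-\gamma|N|^{-s}$, where $\gamma$ is the number of complements of $N$.

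Our first lemma is a variant of \cite[Corollary 5.2]{DeLu07}.

\begin{lemma}\label{length}
If all composition factors of $L$ have order at most $c$, then no prime larger than $c$ divides $r$.
\end{lemma}

\begin{proof}
Call an integer small if it has no prime divisor larger than $c$. The hypothesis passes to subgroups and quotients, and $|L|$ is small. If $N$ is nonabelian, then $r$ divides $|L|$ and we are done.

We claim that every irreducible projective representation of $L$ over an algebraically closed field has small degree. If $L$ is simple, the degree is at most $|L|\le c$. Otherwise take a normal subgroup $1<K<L$. By Clifford's theorem \cite{Cl}, the degree is $|L:I|\,d_1d_2$, where $K\le I\le L$ and $d_1,d_2$ are degrees of irreducible projective representations of $K$ and $I/K$. The claim follows by induction on $|L|$.

Now let $N$ be an $\ell$-group and $E=\End_L(N)$, so that $r=[E:\mathbb F_\ell]\dim_EN$. The second factor is small, because $N$ is absolutely irreducible over $E$. The field generated over $\mathbb F_\ell$ by the roots of $x^{|L|}-1$ is a splitting field for $L$, so it contains $E$. Hence the first factor divides Euler's function $\varphi(|L|)$, which is small.
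\end{proof}

A \emph{$p'$-supplement} is a subgroup $H$ with $HN=L$ and $p\nmid|L:H|$. The proper $p'$-supplements of least index are maximal subgroups, and so have $\mu_L(H)=-1$. This gives the following.

\begin{remark}\label{sign}
If $N$ has a proper $p'$-supplement, then $P^{(p)}_{L,N}(s)\neq1$ and its first nonconstant term is negative. By the Frattini argument, this applies whenever $N$ is nonabelian and $p$ divides $|N|$.
\end{remark}

We compute $P^{(p)}_{L,N}(s)$ by inclusion and exclusion. Let $\Omega$ be a set of nontrivial proper subgroups of $N$ such that every proper $p'$-supplement normalizes a member of $\Omega$. For $A\subseteq\Omega$ put $L_A=\bigcap_{U\in A}N_L(U)$, with $L_\emptyset=L$. For a $p'$-supplement $H$, the sum of $(-1)^{|A|}$ over all $A$ with $L_A\geq H$ is $1$ if $H=L$ and $0$ otherwise. Hence $\mu_L(H)=\sum_{L_A=H}(-1)^{|A|}$, and
\begin{equation}\label{ie}
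P^{(p)}_{L,N}(s)=\sum_{A}\frac{(-1)^{|A|}}{|L:L_A|^{s}},
\end{equation}
where $A$ runs over the subsets of $\Omega$ for which $L_A$ is a $p'$-supplement.

For an almost simple group $X$ with socle $S$, we use the normalization
\[
Q_{X,p}(s)=P^{(p)}_{X,S}(s+1).
\]
The next lemma is due to Jim\'enez-Seral \cite{JS}.

\begin{lemma}\label{seral}
Let $N=S_1\times\dots\times S_r$ be nonabelian, and let $X$ be the almost simple group induced on $S_1$ by $N_L(S_1)$. If $p$ divides $|N|$, then $P^{(p)}_{L,N}(s+1)=Q_{X,p}(rs)$.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of all products $U_1\times\dots\times U_r$ with $1<U_j<S_j$. A proper $p'$-supplement $H$ meets every $S_j$ nontrivially. It contains no $S_j$, since it permutes these factors transitively. The projection of $H\cap N$ to $S_j$ normalizes $H\cap S_j$, so it is a nontrivial proper subgroup. Thus $H$ normalizes a member of $\Omega$, namely the product of these projections.

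In \eqref{ie}, order each set $A$ in all possible ways. The group $L_A$ supplements $N$ exactly when the $N$-orbit $\mathcal O$ of the resulting tuple is $L$-invariant, and then $|L:L_A|=|\mathcal O|$. Therefore
\[
P^{(p)}_{L,N}(s+1)=\sum_{k\geq0}\frac{(-1)^k}{k!}\sum_{\mathcal O}|\mathcal O|^{-s},
\]
where $\mathcal O$ runs over the $L$-invariant $N$-orbits, of length prime to $p$, on $k$-tuples of distinct members of $\Omega$.

Every $N$-orbit on $\Omega^k$ is a product $\mathcal O_1\times\dots\times\mathcal O_r$ of $S_j$-orbits. It is $L$-invariant exactly when $\mathcal O_1$ is $X$-invariant and $\mathcal O_j=\mathcal O_1^g$ whenever $g\in L$ and $S_j=S_1^g$. In that case $|\mathcal O|=|\mathcal O_1|^r$, and the tuples in $\mathcal O$ have distinct entries if and only if those in $\mathcal O_1$ do. Comparing with the same formula for the pair $(X,S_1)$ proves the lemma.
\end{proof}

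Now let $S$ be simple of Lie type in characteristic $p$, let $T$ be a Sylow $p$-subgroup, and let $B=N_S(T)$. We recall two standard facts about parabolic subgroups.
\begin{itemize}
\item[(L1)] The subgroups of $S$ containing $B$ form a Boolean lattice, and each proper one has a nontrivial normal $p$-subgroup \cite[Chapters 8 and 13]{Ca}.
\item[(L2)] Every proper subgroup of $S$ containing $T$ lies in a proper subgroup containing $B$ (Tits' lemma, \cite[(1.6)]{Se}).
\end{itemize}
Both also hold for the derived groups $B_2(2)'$, $G_2(2)'$, ${}^2F_4(2)'$ and ${}^2G_2(3)'$ (see \cite{Atlas}), so these may be counted as groups of Lie type. By Sylow's theorem, a subgroup containing $B$ is self-normalizing and is the only one of its conjugates that contains $T$.

Let $X$ be almost simple with socle $S$. The members of the lattice in (L1) that are normalized by $N_X(T)$ again form a Boolean lattice. We denote them by $R_J$ for $J\subseteq\{1,\dots,k\}$, so that $R_\emptyset=B$ and $R_{\{1,\dots,k\}}=S$. The formula in the next lemma is Patassini's; it is quoted as \cite[Theorem 3.2]{DL}.

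\begin{lemma}\label{lie}
We have $Q_{X,p}(s)=\sum_J(-1)^{k-|J|}|S:R_J|^{-s}$. If this polynomial is reciprocal, then $k=1$, and so it is a binomial.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of conjugates of the groups $R_J$ with $|J|=k-1$. Let $H$ be a proper $p'$-supplement; after conjugation, $T\le H$. The Frattini argument gives $H=(H\cap S)N_H(T)$ and $N_X(T)=BN_H(T)$. So $\langle H\cap S,B\rangle$ is one of the $R_J$, and it is proper by (L2). Then $H$ normalizes any $R_{J'}$ with $J'\supseteq J$. Hence \eqref{ie} applies.

If $X_A$ contains $T$, then each member of $A$ is normalized by $T$, and so contains $T$. Thus every set $A$ occurring in \eqref{ie} is $S$-conjugate, for a unique $J$, to
\[
A_J=\{R_{J'}: J'\supseteq J,\ |J'|=k-1\}.
\]
This set has $k-|J|$ members and $|S:R_J|$ conjugates, and $X_{A_J}=R_JN_X(T)$ is a $p'$-supplement of index $|S:R_J|$. The formula follows.

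Suppose that $Q_{X,p}$ is reciprocal and $k\geq2$. Here $n_0=|S:B|$. Let $a=\min_j|R_{\{j\}}:B|$. Only singletons $J$ can have $|R_J:B|=a$, so no cancellation occurs at $n_0/a$. Hence $a$ also lies in the support, that is, $a=|S:R_J|$ for some proper subset $J$. Choose $j\notin J$. Then
\[
|R_{\{j\}}R_J|=|R_{\{j\}}:B|\,|R_J|\geq a|R_J|=|S|,
\]
so $S=R_{\{j\}}R_J$. Since $k\geq2$, the group $R_{\{j\}}$ is proper and has a nontrivial normal $p$-subgroup $V$. Now $V\le T\le R_J$, and the factorization shows that all $S$-conjugates of $V$ lie in $R_J$. This contradicts the simplicity of $S$.
\end{proof}

To bound the composition factors we need primitive prime divisors, but only for large groups. Let $S$ be of Lie type over $\mathbb F_q$, with $q=p^f$, and not one of the four derived groups above. Put $e(S)=fh$, where $h$ is
\begin{gather*}
n+1\ \text{ for }A_n,\qquad 2n\ \text{ for }B_n,C_n,{}^2D_n,\qquad 2n-2\ \text{ for }D_n,\\
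4n+2\ \text{ for }{}^2A_{2n},{}^2A_{2n+1},\qquad 4\ \text{ for }{}^2B_2,\qquad 6\ \text{ for }G_2,{}^2G_2,\\
12\ \text{ for }{}^3D_4,F_4,{}^2F_4,E_6,\qquad 18\ \text{ for }{}^2E_6,E_7,\qquad 30\ \text{ for }E_8.
\end{gather*}
Only finitely many groups have a given value of $e(S)$. By the order formulae \cite[\S9.4 and \S14.3]{Ca}, every prime divisor $\ell\ne p$ of $|S|$ divides some $q^j-1$ with $j\le h$. The same formulae, applied to a Levi factor, give $j<h$ if $\ell$ divides the order of a proper parabolic subgroup. If $e(S)>6$, Zsigmondy's theorem \cite{Zs} provides a prime modulo which $p$ has order exactly $e(S)$, and the formulae show that it divides $|S|$. Consequently (compare \cite[Proposition 3.5]{DL}):
\begin{itemize}
\item[(L3)] The order of $p$ modulo any prime divisor $\ell\neq p$ of $|S|$ is at most $e(S)$. If $e(S)>6$, then a prime for which this order equals $e(S)$ divides the index of every proper parabolic subgroup.
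\end{itemize}

Finally, let $S$ be sporadic. Put $d=13,17,19,25$ for $\mathrm{Co}_1,\mathrm{Fi}_{23},\mathrm{Th},\mathrm{McL}$ respectively, and let $d$ be the largest prime divisor of $|S|$ in all other cases. The lists of maximal subgroups in \cite{Atlas} and \cite[Section 4]{Wi} (see also \cite{As}) show that:
\begin{itemize}
\item[(S)] $d^2$ does not divide $|S|$, and $d$ divides the index of every maximal subgroup of odd index.
\end{itemize}
When $d$ is prime, this just says that the maximal subgroups of order divisible by $d$ have even index. For $\mathrm{McL}$ the odd indices are $275$, $2025$ and $22275$. Divisibility properties of this kind were used earlier in \cite{DaLu}.

\begin{lemma}\label{sporadic}
Let $X$ be almost simple with sporadic socle $S$. If $Q_{X,2}(s)$ is reciprocal, then it equals $1-m^{-s}$ for some $m>1$.
\end{lemma}

\begin{proof}
Every $m>1$ in the support is the odd index of a proper subgroup of $S$, so $d\mid m$. If $1<m<n_0$, then $d$ divides both $m$ and $n_0/m$. This is impossible, because $n_0$ divides $|S|$ and $d^2$ does not. So the support is $\{1,n_0\}$, and Remark~\ref{sign} shows that $n_0>1$ and that its coefficient $\pm1$ is negative.
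\end{proof}

\section{Proofs of the theorems}

We may assume that $G$ is infinite and that $P_G(s)$ is rational, and we must show that $\Frat(G)$ is open. Fix a chief series $G=G_0>G_1>\cdots$ of open normal subgroups, with trivial intersection, passing through the subgroup in the hypothesis. Write $G_i/G_{i+1}\cong S_i^{r_i}$ with $S_i$ simple. When $S_i$ is nonabelian, let $X_i$ be the almost simple group of Lemma~\ref{seral}. Under the hypothesis of any of the three theorems, there is a prime $p$ such that almost all $S_i$ are cyclic, sporadic, or of Lie type in characteristic $p$.

Put $P_i(s)=P_{G/G_{i+1},\,G_i/G_{i+1}}(s)$, and let $\mathcal J$ be the set of $i$ for which $G_i/G_{i+1}$ is not contained in $\Frat(G/G_{i+1})$. The identity $P_L=P_{L/N}P_{L,N}$ for finite groups \cite{Br} gives the standard factorization \cite{DeLu06b}
\[
P_G(s)=\prod_{i\in\mathcal J}P_i(s).
\]
Each maximal open subgroup contains $G_{i+1}$ but not $G_i$ for exactly one $i$, and the indices $i$ that arise are precisely those in $\mathcal J$. It therefore suffices to prove that $\mathcal J$ is finite.

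The first step is a shortened form of the argument of \cite[Lemma 4.2]{DL}.

\begin{lemma}\label{bounded}
The orders of the groups $S_i$ are bounded.
\end{lemma}

\begin{proof}
For $E\geq6$, let $\pi$ be the finite set consisting of $p$ and the primes modulo which $p$ has order at most $E$. Up to isomorphism, only finitely many nonabelian $S_i$ are not covered by (L3) in characteristic $p$. Choose $E$ so large that these are $\pi$-groups and that the support of $P_G(s)$ consists of $\pi$-numbers (Remark~\ref{rational}).

Let $I$ be the set of $i\in\mathcal J$ such that $S_i$ is not a $\pi$-group. For $i\in I$, either $S_i$ is cyclic of order outside $\pi$, or it is of Lie type in characteristic $p$ with $e(S_i)>E$. In both cases $P_i^{(p)}\neq1$, its first nonconstant term is negative, and no integer $n>1$ in its support is a $\pi$-number. In the second case this follows from Remark~\ref{sign}, Lemmas \ref{seral} and \ref{lie}, and (L3).

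Suppose that $I\ne\emptyset$, and let $n>1$ be least in the union of these supports. Then $n$ is not a $\pi$-number, and $n^{-s}$ has a negative coefficient in
\[
\prod_{i\in I}P_i^{(p)}(s)=P_G^{(p)}(s)\Big/\prod_{i\in\mathcal J\setminus I}P_i^{(p)}(s).
\]
But the right side is supported on $\pi$-numbers. Hence $I=\emptyset$.

If $i\notin\mathcal J$, then $S_i$ has prime order, and this prime divides $|G:G_i|$ by the Schur--Zassenhaus theorem. By induction, every $S_i$ is a $\pi$-group. In particular $e(S_i)\le E$ whenever (L3) applies, so there are only finitely many possibilities for $S_i$.
\end{proof}

There are thus finitely many isomorphism types among the $X_i$. Let $\mathcal T$ be the set of those that occur infinitely often.

\begin{proposition}\label{criterion}
Let $\ell$ be a prime that divides the order of the socle of every $X\in\mathcal T$. Then $Q_{X,\ell}(s)$ is reciprocal for every $X\in\mathcal T$. If all these polynomials are binomials, then $\mathcal J$ is finite.
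\end{proposition}

\begin{proof}
Let $|S_i|\le c$ for all $i$. Each $i\in\mathcal J$ gives a different maximal subgroup of $G$, of index at most $c^{r_i}$. So $(r_i)_{i\in\mathcal J}$ takes each value finitely often, and by Lemma~\ref{length} it is admissible.

Let $I$ be the set of $i\in\mathcal J$ such that either $X_i\in\mathcal T$ or $S_i$ is cyclic of order different from $\ell$. Since $P_i^{(\ell)}=1$ for almost all $i\notin I$, Remark~\ref{rational} shows that
\[
\prod_{i\in I}P_i^{(\ell)}(s+1)=\prod_{i\in I}D_i(r_is)
\]
is rational. Here $D_i=Q_{X_i,\ell}$ if $S_i$ is nonabelian, by Lemma~\ref{seral}, and $D_i$ is a binomial with support $\{1,|S_i|\}$ if $S_i$ is cyclic. Proposition~\ref{product}(a) gives the first assertion.

If all the $D_i$ are binomials, then $I$ is finite by Proposition~\ref{product}(b). So almost all $S_i$ with $i\in\mathcal J$ are cyclic of order $\ell$. The product of the corresponding binomials $P_i(s)$ is rational, and a second application of Proposition~\ref{product}(b) shows that $\mathcal J$ is finite.
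\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Every $X\in\mathcal T$ has socle of Lie type in characteristic $p$. By Proposition~\ref{criterion}, $Q_{X,p}$ is reciprocal, and by Lemma~\ref{lie} it is a binomial. Hence $\mathcal J$ is finite by Proposition~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Argue in the same way with the prime $2$ and Lemma~\ref{sporadic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By the proof of Theorem~\ref{one}, it is enough to show that no $X\in\mathcal T$ has a sporadic socle $S$. Suppose that one does. Proposition~\ref{criterion} with $\ell=2$ and Lemma~\ref{sporadic} give $Q_{X,2}(s)=1-m^{-s}$. As $|X:S|\le2$, all subgroups of odd index supplement $S$. So $m$ is the least odd index of a maximal subgroup $M$ of $X$, and $M$ is unique up to conjugacy because each class contributes $-m^{-s}$.

We use two further facts. First, $X$ has at least two classes of maximal subgroups of odd index \cite{Atlas,Wi}. Second, $M$ contains $N_X(T)$ for a Sylow $2$-subgroup $T$ of $S$. Indeed, $N_S(T)=T$ unless $S$ is $\mathrm J_1$, $\mathrm J_2$, $\mathrm J_3$, $\mathrm{Suz}$ or $\mathrm{HN}$ \cite{Ko}; and $M$ is $N_X(T)$ for $\mathrm J_1$ and $N_X(Z(T))$ for the other four groups \cite{Atlas}. It follows that a subgroup of odd index lies in at most one conjugate of $M$.

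Let $m'>m$ be the next odd index of a maximal subgroup. A nonmaximal subgroup $H$ of index $m'$ lies in no maximal subgroups other than conjugates of $M$, hence in only one, and so $\mu_X(H)=0$. The coefficient of $(m')^{-s}$ in $Q_{X,2}(s)$ is therefore negative, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} M. Aschbacher, \emph{Overgroups of Sylow subgroups in sporadic groups}, Mem. Amer. Math. Soc. \textbf{60} (1986), no.~343.

\bibitem{Br} K. S. Brown, \emph{The coset poset and probabilistic zeta function of a finite group}, J. Algebra \textbf{225} (2000), 989--1012.

\bibitem{Ca} R. W. Carter, \emph{Simple groups of Lie type}, Wiley, London, 1972.

\bibitem{Cl} A. H. Clifford, \emph{Representations induced in an invariant subgroup}, Ann. of Math. \textbf{38} (1937), 533--550.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

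\bibitem{DaLu} E. Damian and A. Lucchini, \emph{The probabilistic zeta function of finite simple groups}, J. Algebra \textbf{313} (2007), 957--971.

\bibitem{DeLu06b} E. Detomi and A. Lucchini, \emph{Crowns in profinite groups and applications}, in: Noncommutative algebra and geometry, Lect. Notes Pure Appl. Math. 243, Chapman \& Hall/CRC, 2006, 47--62.

\bibitem{DeLu06} E. Detomi and A. Lucchini, \emph{Profinite groups with a rational probabilistic zeta function}, J. Group Theory \textbf{9} (2006), 203--217.

\bibitem{DeLu07} E. Detomi and A. Lucchini, \emph{Non-prosoluble profinite groups with a rational probabilistic zeta function}, J. Group Theory \textbf{10} (2007), 453--466.

\bibitem{Dung} D. H. Dung, \emph{Finiteness of profinite groups with a rational probabilistic zeta function}, arXiv:1305.4911.

\bibitem{DL} D. H. Dung and A. Lucchini, \emph{Rationality of the probabilistic zeta functions of finitely generated profinite groups}, arXiv:1301.3830.

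\bibitem{DL2} D. H. Dung and A. Lucchini, \emph{A finiteness condition on the coefficients of the probabilistic zeta function}, arXiv:1301.3638.

\bibitem{Hall} P. Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem{JS} P. Jim\'enez-Seral, \emph{Coefficients of the probabilistic function of a monolithic group}, Glasg. Math. J. \textbf{50} (2008), 75--81.

\bibitem{Ko} A. S. Kondrat'ev, \emph{Normalizers of the Sylow $2$-subgroups in finite simple groups}, Math. Notes \textbf{78} (2005), 338--346.

\bibitem{Mann} A. Mann, \emph{Positively finitely generated groups}, Forum Math. \textbf{8} (1996), 429--459.

\bibitem{Se} G. M. Seitz, \emph{Flag-transitive subgroups of Chevalley groups}, Ann. of Math. \textbf{97} (1973), 27--56.

\bibitem{Wi} R. A. Wilson, \emph{Maximal subgroups of sporadic groups}, arXiv:1701.02095.

\bibitem{Zs} K. Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

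\end{thebibliography}

\end{document}
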